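# A short proof of the Gerstenhaber–Giaquinto boundary conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenhaber and Giaquinto conjectured that, for coprime $m<n$, the triangular $r$-matrices carried by the maximal parabolic subalgebra $\mathfrak p_{m,n}\subset\mathfrak{sl}_n$ lie in the closure of the orbit of the Cremmer–Gervais $r$-matrix $r_{m,n}$. Johnson proved the case $m=n-2$ using differential-Dunkl operators. We prove the conjecture for all coprime pairs, using linear algebra and the fact that two open orbits must coincide. We also give short proofs of Johnson's explicit formulas for $m=n-2$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero, let $0<m<n$ be coprime, and put $\mathfrak g=\mathfrak{sl}_n(k)$. Let $\mathfrak p=\mathfrak p_{m,n}$ be the stabilizer of $V_0=\langle e_1,\dots,e_m\rangle\subset V=k^n$. We write $a\wedge b=\frac12(a\otimes b-b\otimes a)$, and a dot denotes the adjoint action on tensors.

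An element $r\in\mathfrak g\wedge\mathfrak g$ is an *$r$-matrix* if
$$\langle\langle r,r\rangle\rangle=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$$
is invariant. It is *triangular* if this tensor is zero, and *quasitriangular* otherwise. The *carrier* of a triangular $r$-matrix $b$ is the image of $\check b:\eta\mapsto(\eta\otimes1)b$. On the carrier, $\omega(Y,Y')=\langle\check b^{-1}Y,Y'\rangle$ is a nondegenerate 2-cocycle [S]. If $\omega(Y,Y')=\eta([Y,Y'])$, then $\eta$ is a *Frobenius functional* for $b$.

The generalized Cremmer–Gervais $r$-matrix is the quasitriangular $r$-matrix [BD, GG]
$$r=r_{m,n}=2\sum_{\rho\prec\mu}e_\rho\wedge e_{-\mu}+\sum_{\mu>0}e_\mu\wedge e_{-\mu}+\sum_{j<l}\Big(\frac2n\big[(j-l)m^{-1}\bmod n\big]-1\Big)e_{jj}\wedge e_{ll}.\tag{1}$$
The root vectors are the matrix units $e_{ij}$. For positive roots, $\rho\prec\mu$ means that $\mu$ is obtained from $\rho$ by one or more applications of the additive extension of $\alpha_s\mapsto\alpha_{s+m\bmod n}$ $(s\ne n-m)$.

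Let $\mathcal C$ be the Zariski closure of $k^\times\cdot SL_n.r$. This is the cone over the orbit closure of $r$ in $\mathbb P(\mathfrak g\wedge\mathfrak g)$. Its nonzero triangular elements represent boundary points of that orbit.

### Previous results

Triangular $r$-matrices with carrier $\mathfrak p$ exist by a theorem of Elashvili [E]. Gerstenhaber and Giaquinto conjectured that they lie in $\mathcal C$ [GG, Conj. 5.7]. To my knowledge, the cases previously proved are:

- $m=1$, by Gerstenhaber and Giaquinto [GG, Thm. 5.9];
- $m=n-2$, by Johnson [J1, Thm. 4.3], who credits the proof of the first part of that theorem to Giaquinto;
- $n\equiv\pm1\pmod m$ and $(m,n)=(5,12)$, by Johnson [J2].

These proofs compute the action of specially chosen matrices on $r$. The proof in [J1] uses a formula for the entries of $r$, obtained by a Euclidean algorithm. It then computes in an algebra of differential-Dunkl operators, and inverts the resulting tensor on a full basis of $\mathfrak p$.

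### Results

**Theorem 1.** *For all coprime $m<n$, every triangular $r$-matrix with carrier $\mathfrak p_{m,n}$ lies in $\mathcal C$. Thus the Gerstenhaber–Giaquinto conjecture holds.*

The proof, in Section 2, has three steps. We attach a tensor $r_g$ to a generic $g\in GL_n$, in such a way that a cyclic permutation matrix gives $r_{m,n}$. We show that all the $r_g$ are conjugate. Finally, the $r$-matrix with Frobenius functional $\operatorname{tr}(f\,\cdot)$ is $\lim_{\varepsilon\to0}\varepsilon\, r_{1+\varepsilon f}$.

Johnson's theorem also contains explicit formulas, which we prove in Section 3. For odd $n\ge3$, put
$$D=\sum_{j=1}^{n-2}\Big\lfloor\frac{j+1}2\Big\rfloor e_{j,j+2},\qquad N=e_{32}+e_{54}+\dots+e_{n,n-1},$$
$$M=e_{12}+e_{34}+\dots+e_{n-2,n-1},\qquad h=e_{22}+e_{44}+\dots+e_{n-1,n-1}-\frac{n-1}{2n}I.$$

**Theorem 2** (Johnson). *Let $m=n-2$. Put $v_1=D.r$, $v_2=2N\wedge h$, $v_3=4M\wedge h$, $v_4=4M\wedge N$, and*
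$$b(u,t)=uv_1+tv_2+tu\,v_3+\tfrac12t^2u\,v_4\qquad(u,t\in k).$$

1. *We have $e^{tN}e^{uD}.r=r+b(u,t)$. The tensor $b(u,t)$ is triangular, lies in $\mathcal C$, and is nonzero unless $u=t=0$.*
2. *If $ut\ne0$, its carrier is $\mathfrak p_{n-2,n}$.*
3. *If $ut\neq 0$, it has the Frobenius functional*
$$Y\mapsto u^{-1}\sum_{j=1}^{n-2}Y_{j,j+2}-t^{-1}Y_{n,n-1}+tY_{n-1,n}+Y_{n-1,n-1}-Y_{nn}.$$

In [J1], $D$ and $N$ are called $E_1$ and $E_2$. We have corrected two misprints in the statement there. The parameters $u,t$ are interchanged in the exponentials, and the functional is printed with $-te_{n,n-1}^*$ in place of $-t^{-1}e_{n,n-1}^*+te_{n-1,n}^*$. The latter correction agrees with the value of $\check r^{-1}(h_{n-1})$ listed in the proof there.

What is new is Theorem 1 in the remaining cases, and the proofs of both theorems. No result of [J1] or [J2] is used. Elashvili's theorem serves only to show that Theorem 1 is not vacuous; for $m=n-2$ we prove this directly.

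Encoding an $r$-matrix by a subalgebra of $\mathfrak g\oplus\mathfrak g$, as we do below, goes back to Belavin–Drinfeld [BD] and Semenov-Tian-Shansky [STS]. Our limit was suggested by the degeneration of simple vector bundles from a nodal to a cuspidal cubic. That degeneration appears in the theory of $r$-matrices with spectral parameter [BK, BH, BGS].

## 2. Proof of the conjecture

Identify $a\otimes b\in\mathfrak g\otimes\mathfrak g$ with the map $X\mapsto a\operatorname{tr}(bX)$ on $\mathfrak g$. Elements of $\mathfrak g\wedge\mathfrak g$ become skew maps for the trace form, the carrier becomes the image, and $A.r=\operatorname{Ad}_A\circ r\circ\operatorname{Ad}_A^{-1}$.

The nilradical of $\mathfrak p$ is $\mathfrak n=\langle e_{ij}:i\le m<j\rangle$. It equals $\mathfrak p^\perp$, so the space
$$W=\{(a,a')\in\mathfrak p\times\mathfrak p:\ a-a'\in\mathfrak n\}$$
has dimension $\dim\mathfrak p+\dim\mathfrak n=\dim\mathfrak g$. For $g\in GL_n$, define
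$$T_g:W\to\mathfrak g,\qquad T_g(a,a')=a-ga'g^{-1}.$$
Call $g$ *good* if $T_g$ is bijective. In that case define $r_g:\mathfrak g\to\mathfrak g$ by
$$r_g(a-ga'g^{-1})=\tfrac12(a+ga'g^{-1}),\qquad(a,a')\in W.\tag{2}$$
Equivalently, $r_g(X)=a-X/2$ when $X=T_g(a,a')$.

Let $c$ be the permutation matrix with $ce_j=e_{j-m}$, indices being taken modulo $n$.

**Lemma 3.** *The matrix $c$ is good, and $r_c=r$.*

*Proof.* Put $\theta=\operatorname{Ad}_c^{-1}$, so that $\theta e_{ij}=e_{i+m,j+m}$. For $X\in\mathfrak g$ put $a=r(X)+X/2$ and $a'=\theta(a-X)$. It suffices to show that $(a,a')\in W$. Indeed, then $T_c(a,a')=X$, so $T_c$ is onto, hence bijective, and $r_c(X)=a-X/2=r(X)$. By linearity, we may treat root vectors and diagonal matrices separately.

A positive root vector $e_{ij}$ has no successor under $\prec$ exactly when $i\le n-m<j$; otherwise its immediate successor is $\theta e_{ij}$. It has no predecessor exactly when it lies in $\mathfrak n$. So the positive root vectors split into chains $X_0,\dots,X_q$ with $X_{i+1}=\theta X_i$. Writing $\top$ for transpose, we have
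$$X_0\in\mathfrak n,\qquad X_1^\top,\dots,X_q^\top\in\mathfrak p,\qquad\theta X_q^\top\in\mathfrak n.$$
Formula (1) gives
$$\begin{aligned}
X=X_i:&\qquad a=X_0+\dots+X_i,&&a-a'=X_0,\\
X=X_i^\top:&\qquad a=-(X_{i+1}^\top+\dots+X_q^\top),&&a-a'=\theta X_q^\top.
\end{aligned}$$
In both cases $(a,a')\in W$.

If $X$ is diagonal, (1) gives $r(X)=\sum_{s=1}^{n-1}(\frac sn-\frac12)\theta^sX$. Since $m$ and $n$ are coprime, $\sum_{s=1}^{n}\theta^sX=(\operatorname{tr}X)I=0$. Hence
$$a=\sum_{s=1}^n\frac sn\,\theta^sX,\qquad a'=\sum_{s=1}^n\frac{s-1}n\,\theta^sX=a.\qquad\blacksquare$$

**Lemma 4.** *If $g$ is good, then $r_g\in SL_n.r$.*

*Proof.* Let $H$ be the group of pairs $(A,A')$ of matrices in $SL_n$ that preserve $V_0$ and have the same diagonal blocks. Its Lie algebra is $W$. The group $k^\times\times H$ acts on $GL_n$ by $g\mapsto\lambda AgA'^{-1}$. The differential of the orbit map of $g$ at the identity is
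$$(s,a,a')\mapsto\big(sI+T_g(a,a')\big)g.$$
It is onto when $g$ is good, so the orbit of a good element is open. Since $GL_n$ is irreducible, the orbits of $g$ and $c$ meet. Thus $g=\lambda AcA'^{-1}$ for some $(\lambda,A,A')$.

The map $(\operatorname{Ad}_A,\operatorname{Ad}_{A'})$ preserves $W$, and $\operatorname{Ad}_g\operatorname{Ad}_{A'}=\operatorname{Ad}_A\operatorname{Ad}_c$. So (2) gives $r_g\circ\operatorname{Ad}_A=\operatorname{Ad}_A\circ r_c$, that is, $r_g=A.r$. ∎

**Proposition 5.** *Suppose that a linear map $b:\mathfrak g\to\mathfrak p$ and a matrix $f\in\mathfrak g$ satisfy*
$$[b(X),f]\equiv X\pmod{\mathfrak n}\qquad\text{for all }X\in\mathfrak g.\tag{3}$$
*Then $b$ is a triangular $r$-matrix with carrier $\mathfrak p$, and $b\in\mathcal C$.*

*Proof.* By (3), the map $\mathfrak p\to\mathfrak g/\mathfrak n$, $Y\mapsto[Y,f]$, is onto. It is therefore bijective, and $b$ induces its inverse. In particular, $b$ has image $\mathfrak p$.

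Take $g=1+\varepsilon f$. For $\varepsilon\ne0$, parametrize $W$ by $(a,a')=(Y/\varepsilon+\nu,\ Y/\varepsilon)$ with $(Y,\nu)\in\mathfrak p\times\mathfrak n$. In these coordinates $T_g$ becomes
$$S_\varepsilon(Y,\nu)=\nu+[Y,f](1+\varepsilon f)^{-1}.$$
This map is also defined at $\varepsilon=0$, and $S_0$ is bijective. So $g$ is good for all but finitely many $\varepsilon$. Moreover, $(Y_\varepsilon,\nu_\varepsilon)=S_\varepsilon^{-1}(X)$ is rational in $\varepsilon$ and regular at $0$, with $Y_0=b(X)$. By (2),
$$\varepsilon\,r_{1+\varepsilon f}(X)=Y_\varepsilon+\varepsilon\nu_\varepsilon-\varepsilon X/2.$$
Thus the rational curve $b_\varepsilon=\varepsilon\,r_{1+\varepsilon f}$ is regular at $0$, where its value is $b$.

By Lemma 4, for all but finitely many $\varepsilon$ we have $b_\varepsilon\in\mathcal C$ and $\langle\langle b_\varepsilon,b_\varepsilon\rangle\rangle=\varepsilon^2\langle\langle r,r\rangle\rangle$. Both are closed conditions, so they hold at $\varepsilon=0$. ∎

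For a triangular $r$-matrix $b$ with carrier $\mathfrak p$, and for $X\in\mathfrak g$, $Y\in\mathfrak p$, we have
$$\omega(b(X),Y)=-\operatorname{tr}(XY),\qquad\operatorname{tr}(f[b(X),Y])=-\operatorname{tr}([b(X),f]Y).$$
Since $\mathfrak p^\perp=\mathfrak n$, *condition (3) says exactly that $\operatorname{tr}(f\,\cdot)$ is a Frobenius functional for $b$.*

*Proof of Theorem 1.* By Proposition 5, we only need $b$ to have a Frobenius functional. This follows from the known vanishing $H^2(\mathfrak p,k)=0$ [GG, Thm. 5.3], whose proof we include.

Write $\mathfrak p=kd\oplus\mathfrak s\oplus\mathfrak n$. Here $\mathfrak s=\mathfrak{sl}_m\oplus\mathfrak{sl}_{n-m}$, and $\operatorname{ad}d$ is $0$ on $\mathfrak s$ and $1$ on $\mathfrak n$. The cocycle identity gives
$$\omega(d,[Y,Y'])=\omega([d,Y],Y')+\omega(Y,[d,Y']).$$
Hence $\omega(\mathfrak n,\mathfrak n)=0$ and $\omega(d,\mathfrak s)=0$, and $\omega(Y,Y')=\omega(d,[Y,Y'])$ for $Y\in kd\oplus\mathfrak s$, $Y'\in\mathfrak n$. By Whitehead's lemma ($H^2(\mathfrak s,k)=0$), we have $\omega=\eta([\cdot,\cdot])$ on $\mathfrak s$ for some $\eta\in\mathfrak s^*$. Extending $\eta$ by $\omega(d,\cdot)$ on $kd\oplus\mathfrak n$ gives a Frobenius functional. ∎

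## 3. The explicit formulas for $m=n-2$

Let $n$ be odd and $m=n-2$. Identify $e_j$ with $x^{j-1}$ and put $z=x^2$. On a polynomial $p(z)+xq(z)$, the matrices $D$, $M$, $N$, $h$ take the values
$$p'+xq',\qquad q,\qquad zq,\qquad h_0p+h_1xq,$$
respectively, where $h_0=\frac{1-n}{2n}$ and $h_1=\frac{1+n}{2n}$. These formulas define operators on all of $k[x]$ that preserve $V$ and $V_0$. They satisfy
$$[D,N]=M,\qquad[N,h]=N,\qquad[D,h]=[N,M]=0.$$

Let tensors act on $V\otimes V\subset k[x_1,x_2]$. Put $z_i=x_i^2$, and let $\sigma$ interchange $x_1$ and $x_2$. The tensor corresponding to the identity map of $\mathfrak g$ acts as $\Omega=\sigma-\frac1n$.

### A recursion for $r$

On $V_0$, the matrix $c$ is multiplication by $z$, and the matrices $a,a'$ of Lemma 3 agree and preserve $V_0$. So the identity $(a-X)c=ca'$ gives $(r-\Omega/2)z_1=z_1(r+\Omega/2)$ on $V_0\otimes V$. That is,
$$[r,z_1]=\tfrac12(z_1+z_2)\sigma-\tfrac1nz_1\qquad\text{on }V_0\otimes V.\tag{4}$$
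By (1), $r$ preserves total degree. The simple root vectors form a single chain ending at $e_{23}$, so $e_{12}\prec e_{23}$, and (1) gives
$$r(1)=0,\qquad r(x_1)=\tfrac12x_2-\tfrac1{2n}x_1,\qquad r(x_1x_2)=z_2-z_1.\tag{5}$$

Call an operator $S:V\otimes V\to k(x_1,x_2)$ *skew* if $\sigma S\sigma=-S$. We will use the following observation.

**(U)** *A skew operator is determined by $[S,z_1]$ on $V_0\otimes V$ and by its values on $1$, $x_1$, $x_1x_2$.*

Indeed, skewness then determines $[S,z_2]$ and $S(x_2)$. Every monomial in $V\otimes V$ is reached from $1,x_1,x_2,x_1x_2$ by multiplying by $z_1$ and $z_2$.

### Proof of Theorem 2

*The conjugation formula.* We have $Y.r=[\hat Y,r]$, where $\hat Y=Y\otimes1+1\otimes Y$ commutes with $\sigma$. The operators $\hat M$ and $\hat N$ commute with $z_1$ and $z_2$, while $[\hat D,z_i]=1$. Taking commutators with (4) therefore gives, on $V_0\otimes V$,
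$$[M.r,z_1]=[N.r,z_1]=0,\qquad[v_1,z_1]=\Omega,\qquad[D.v_1,z_1]=0.\tag{6}$$
Since $D.v_1$ lowers degree by 4, (U) shows that $D.v_1=0$.

From (4) and (5) we get
$$r(z_1)=\tfrac12(z_1+z_2)-\tfrac1nz_1,\qquad r(z_1x_2)=\tfrac12z_2x_1-\tfrac1{2n}z_1x_2.$$
Together with (5) and skewness, this gives the values

| | $1$ | $x_1$ | $x_1x_2$ |
|---|---|---|---|
| $M.r$ | $0$ | $-h_0$ | $h_1(x_1-x_2)$ |
| $N.r$ | $0$ | $h_0z_1$ | $h_1(z_1x_2-z_2x_1)$ |

These are also the values of $-2M\wedge h$ and $2N\wedge h$, both of which commute with $z_1$. By (U), $M.r=-2M\wedge h$ and $N.r=v_2$. The commutation relations now give
$$N.v_1=D.v_2-M.r=v_3,\qquad N.v_3=v_4,\qquad N.v_2=N.v_4=0.$$
Hence $e^{tN}e^{uD}.r=r+b(u,t)$, and also
$$b(u,t)=e^{tN}.b_0,\qquad\text{where }b_0=uv_1+tv_2.$$

*The functional.* Suppose $ut\neq0$, and view tensors again as maps on $\mathfrak g$. Put
$$Z=\sum_{j=1}^{n-2}e_{j+2,j},\qquad E=e_{n-1,n},\qquad J=e_{n-1,n-1}-e_{nn},\qquad f_0=Z/u-E/t.$$
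We check (3) for $b_0$ and $f_0$.

By Lemma 3, the map $r+\frac12$ has image in $\mathfrak p$. Since $D\in\mathfrak p$, so does $v_1=[\operatorname{ad}D,r+\frac12]$. The same holds for $v_2$, because
$$v_2(X)=N\operatorname{tr}(hX)-h\operatorname{tr}(NX).$$
The matrix $Z$ is multiplication by $z$ on $V_0$, so (6) gives
$$[v_1(X),Z]=X\quad\text{on }V_0.\tag{7}$$
Also, $N$ and $h$ commute with $Z$, and $[\mathfrak p,E]$ kills $V_0$. Therefore $K=[b_0(X),f_0]-X$ kills $V_0$.

To prove $K\in\mathfrak n$, it remains to show that its lower right $2\times2$ block vanishes. This block is traceless, so it suffices that $\operatorname{tr}(KY)=0$ for $Y=h,N,E$. As $b_0$ is skew,
$$\operatorname{tr}(KY)=\operatorname{tr}\big(X\,(b_0([Y,f_0])-Y)\big).$$
So we need $b_0([Y,f_0])=Y$ for these three matrices. We have
$$[h,f_0]=-E/t,\qquad[N,f_0]=J/t,\qquad[E,f_0]=e_{n-1,n-2}/u.$$
The map $v_2$ sends $E,\ J,\ e_{n-1,n-2}$ to $-h,\ N,\ 0$. It thus suffices to show that $v_1$ sends them to $0,\ 0,\ E$.

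Give $e_{ij}$ degree $i-j$, so that $v_1$ lowers degrees by 2. A matrix that commutes with $Z$ on $V_0$ is determined by its values on $1$ and $x$.

- For $X=E$ or $J$, the matrix $v_1(X)$ commutes with $Z$ on $V_0$ by (7), and it kills $1$ and $x$ by degree. So it is zero.
- For $X=e_{n-1,n-2}=[E,Z]$, the matrix $v_1(X)-E$ commutes with $Z$ on $V_0$ and has degree $-1$. So it equals $sM$ for some $s\in k$. Skewness gives $0=\operatorname{tr}(X\,v_1(X))=s$.

This proves (3) for $b_0$ and $f_0$. Conjugating by $e^{tN}=1+tN$, which preserves $\mathfrak p$ and $\mathfrak n$, proves (3) for $b(u,t)$ and
$$f=(1+tN)f_0(1-tN)=Z/u-E/t+J+te_{n,n-1}.$$
Proposition 5 and the remark after it now give all three assertions when $ut\ne0$.

Triangularity and membership in $\mathcal C$ are closed conditions, so they hold for all $u,t$. Finally, $v_1$ and $v_2$ are nonzero and have different degrees. Hence $b(u,t)=e^{tN}.(uv_1+tv_2)$ vanishes only when $u=t=0$. ∎

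### The differential-Dunkl formulas

Observation (U) also gives the closed formulas of [J1]. Let $\xi_i$ change the sign of $x_i$, and put $\Delta=\frac{x_1+x_2}{x_1-x_2}(1-\sigma)$. Then
$$r=\frac{\Delta+\xi_1\Delta\xi_2}{4}-\frac{x_1\partial_1-x_2\partial_2}{2n}+\Big(\frac{x_2}{x_1}-\frac{x_1}{x_2}\Big)\frac{(1-\xi_1)(1-\xi_2)}4,\tag{8}$$
$$v_1=\frac1{4x_1x_2}\big(\Delta-\xi_1\Delta\xi_2+\xi_1-\xi_2\big)-\frac{D\otimes1-1\otimes D}{n}.\tag{9}$$

To see this, note that both right sides are skew. They have the commutators required by (4) and (6), because
$$[\Delta,z_1]=(x_1+x_2)^2\sigma,\qquad[\xi_1\Delta\xi_2,z_1]=(x_1-x_2)^2\sigma.$$
The right side of (8) takes the values (5). The right side of (9) kills $1$, $x_1$ and $x_1x_2$. So does $v_1$, since it is skew and lowers degree by 2. Thus (U) proves both formulas. Formula (9) is the expression for $v_1$ used in [J1].

The Dunkl operators of $G(2,1,2)$ are
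$$y_1=\kappa\partial_1-\frac{c_0}{x_1-x_2}(1-\sigma)-\frac{c_0}{x_1+x_2}(1-\xi_1\xi_2\sigma)-\frac{c_1}{x_1}(1-\xi_1),\qquad y_2=\sigma y_1\sigma.$$
Since $\sigma\Delta=\Delta$ and $\xi_1\Delta\xi_2=\frac{x_1-x_2}{x_1+x_2}(\xi_1\xi_2-\sigma)$, they satisfy
$$c_0(\Delta+\xi_1\Delta\xi_2)=-\sigma(x_1y_1-x_2y_2)+\kappa\sigma(x_1\partial_1-x_2\partial_2)-c_1(\xi_1-\xi_2)\sigma.$$
For $c_0\ne0$, substituting this in (8) gives the differential-Dunkl expression for $r_{n-2,n}$ in [J1, Thm. 3.4].

## References

[BD] A. A. Belavin and V. G. Drinfeld, *Triangle equations and simple Lie algebras*, Soviet Sci. Rev. Sect. C: Math. Phys. Rev. 4 (1984), 93–165.

[BGS] I. Burban, L. Galinat and A. Stolin, *Simple vector bundles on a nodal Weierstrass cubic and quasi-trigonometric solutions of CYBE*, J. Phys. A 50 (2017), 454002; arXiv:1704.07202.

[BH] I. Burban and T. Henrich, *Vector bundles on plane cubic curves and the classical Yang–Baxter equation*, J. Eur. Math. Soc. 17 (2015); arXiv:1202.5738.

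[BK] I. Burban and B. Kreussler, *Vector bundles on degenerations of elliptic curves and Yang–Baxter equations*, Mem. Amer. Math. Soc. 220 (2012); arXiv:0708.1685.

[E] A. G. Elashvili, *Frobenius Lie algebras*, Funct. Anal. Appl. 16 (1982), 326–328.

[GG] M. Gerstenhaber and A. Giaquinto, *Boundary solutions of the classical Yang–Baxter equation*, Lett. Math. Phys. 40 (1997), 337–353; arXiv:q-alg/9609014.

[J1] G. Johnson, *Differential-Dunkl operators and nonstandard solutions to the classical Yang–Baxter equation*, arXiv:1309.5096.

[J2] G. Johnson, *Subprime solutions of the classical Yang–Baxter equation*, arXiv:1712.07258.

[S] A. Stolin, *On rational solutions of Yang–Baxter equation for $\mathfrak{sl}(n)$*, Math. Scand. 69 (1991), 57–80.

[STS] M. A. Semenov-Tian-Shansky, *What is a classical $r$-matrix?*, Funct. Anal. Appl. 17 (1983), 259–272.
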